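\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{algorithm}[theorem]{Algorithm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pred}{\operatorname{pred}}

\title{Global convergence and worst-case complexity of the SR1 trust-region method\\ without bounded Hessian approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The symmetric rank-one (SR1) update with its usual skipping test is a standard companion of trust-region methods, but the convergence theory of the resulting algorithm presupposes that the Hessian approximations are bounded.
We remove that hypothesis.
The skipping test alone forces the approximations to grow at most linearly in fixed dimension, and at most polynomially uniformly in the dimension.
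Consequently, the textbook SR1 trust-region method finds an $\epsilon$-stationary point of every function that is bounded below and has a Lipschitz gradient, within $\exp(O(\epsilon^{-2}))$ iterations.
That bound is attained in two variables, with exact subproblem solutions and the identity as initial matrix.
The ``monstrous'' iteration counts anticipated by Powell therefore occur in a standard algorithm.
They are caused by updates along rejected steps.
If those updates are omitted and the subproblems are solved exactly, the complexity drops to $O(\epsilon^{-4}\log^2\epsilon^{-1})$ in fixed dimension, and is bounded by a polynomial in $1/\epsilon$ that does not depend on the dimension.
\end{abstract}

\section{Introduction}

We study the problem
\begin{equation}\label{eq:nlp}
  \underset{x\in\R^n}{\text{minimize}}\ f(x),
\end{equation}
where $f$ is bounded below, has an $L$-Lipschitz gradient, and need not be convex.
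A quasi-Newton trust-region method for~\eqref{eq:nlp} minimizes a quadratic model with Hessian $B_k$ over a ball, and then corrects $B_k$ so that it maps the step $s_k$ to the observed change $y_k$ in the gradient.
The ball makes positive definiteness unnecessary, and so a common choice is the symmetric rank-one (SR1) correction
\begin{equation}\label{eq:sr1}
  B_{k+1}=B_k+\frac{r_kr_k^T}{r_k^Ts_k},\qquad r_k:=y_k-B_ks_k .
\end{equation}
It is skipped unless
\begin{equation}\label{eq:test}
  r_k\neq0\quad\text{and}\quad |r_k^Ts_k|\ge\delta\,\|r_k\|\,\|s_k\|,
\end{equation}
where $\delta$ is a small constant such as $10^{-8}$.
The reference form of the method is Algorithm~6.2 of Nocedal and Wright~\cite{nw}.

Does that algorithm converge, and how many iterations can it take?
Both questions hinge on the size of $B_k$.
Trust-region theory tolerates linear growth of $\|B_k\|$, and essentially no more.
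But~\eqref{eq:test} only bounds the correction in~\eqref{eq:sr1} by $(L+\|B_k\|)/\delta$, which seems to allow growth by a factor $1+1/\delta$ at every iteration.
Leconte and Orban~\cite{lo} began the complexity analysis of trust-region methods with unbounded model Hessians with quasi-Newton updates in mind, and left open how fast those updates really grow.
We answer all three questions for SR1.

Section~\ref{sec:context} recalls the tools that we need and states the algorithm.
Section~\ref{sec:conv} bounds the growth of $B_k$, and deduces convergence and an exponential complexity bound.
Section~\ref{sec:sharp} shows that the bound is attained.
Section~\ref{sec:poly} proves a polynomial bound for the variant that updates $B_k$ along accepted steps only.
Section~\ref{sec:disc} lists what remains open.

\subsection*{Related research}

Powell~\cite{p75} proved that $\liminf\|\nabla f(x_k)\|=0$ for trust-region methods when $\|B_k\|=O(1+\sum_{j<k}\|s_j\|)$, and later when $\|B_k\|=O(k)$~\cite{p84,p10}.
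Toint~\cite{toint} only requires that $\sum_k(1+\max_{j\le k}\|B_j\|)^{-1}$ diverge, and shows that convergence may fail otherwise.
In~\cite{p10}, Powell warns that the number of iterations under linear growth could be ``monstrous''.

Leconte and Orban~\cite{lo} obtain a sharp $O(\epsilon^{-2/(1-p)})$ bound, for smooth and for regularized problems, when $\|B_k\|$ grows like the $p$-th power of the number of successful iterations and $p<1$.
Diouane, Habiboullah and Orban~\cite{dho,r2n} reach $p=1$, where the sharp bound is $\exp(O(\epsilon^{-2}))$.
Those are the results closest to ours.
Their upper bounds take the growth rate as a hypothesis, and their examples prescribe the matrices $B_k$ instead of generating them by a secant formula.
The authors of~\cite{dho} note that it is not known whether an actual update attains linear growth.
For SR1, linear growth is immediate if a safeguard caps the size of each correction; see~\cite[\S8.4]{cgt00}.
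The test~\eqref{eq:test} imposes no such cap.
Limited-memory SR1 matrices are easier to control because each involves a fixed number of corrections~\cite{lo,dhko}.

Conn, Gould and Toint~\cite{cgt91} show that the SR1 matrices converge to the Hessian when the iterates converge and the steps are uniformly linearly independent.
Khalfan, Byrd and Schnabel~\cite{kbs} and Byrd, Khalfan and Schnabel~\cite{bks} dispense with independence and obtain multistep superlinear convergence, but assume that $\{B_k\}$ is bounded and that no update is skipped.
Nocedal and Wright~\cite[\S6.4]{nw} point out that SR1 lacks a counterpart of the global convergence theorem for BFGS.
Explicit local rates are available for a corrected SR1 method on strongly convex functions~\cite{ye}.

For nonconvex problems, good complexity bounds are known for methods designed with that purpose, which keep $B_k$ in a bounded set or rebuild it by finite differences~\cite{jmp,adil}.
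Classical updates can behave much worse.
With a line search, BFGS may fail on nonconvex functions~\cite{dai}, and DFP on uniformly convex ones~\cite{dfp}.

\subsection*{Contributions}

\begin{enumerate}
\item Under~\eqref{eq:test} alone, $\|B_k\|$ grows at most linearly with the number of updates for fixed $n$, and at most polynomially uniformly in $n$ (Theorem~\ref{thm:growth}).
The proof uses two potential functions of the singular values, which play for SR1 the role that the trace--determinant function of Byrd and Nocedal~\cite{bn} plays for BFGS.
\item The SR1 trust-region method converges globally, with no assumption on $\{B_k\}$, on the steps' directions, or on the number of skipped updates.
It needs at most $\exp(O(\epsilon^{-2}))$ iterations (Theorem~\ref{thm:conv}).
\item The textbook algorithm can need $\exp(\Omega(\epsilon^{-2}))$ iterations for $n=2$ (Theorem~\ref{thm:sharp}).
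This confirms Powell's warning for a method in actual use, and shows that linear growth is attained.
\item If $B_k$ is updated on successful iterations only, which is the policy considered in~\cite{lo}, the same method with exact steps has polynomial complexity (Theorem~\ref{thm:poly}).
\end{enumerate}

\subsection*{Notation}

We use $\|\cdot\|$ for the Euclidean and spectral norms, $e_1,e_2$ for the first two coordinate vectors, and $\sigma_1(E)\ge\dots\ge\sigma_n(E)$ for the singular values of $E$.
We write $g_k:=\nabla f(x_k)$.
The first index $k$ with $\|g_k\|\le\epsilon$ is $k_\epsilon$, which is $+\infty$ if there is none.

\section{Context}\label{sec:context}

\subsection{Background}

We need three facts on singular values; see~\cite[Chapters III and IV]{bhatia}.
The first is that $\sigma_j(E)$ is the minimum of $\max_{0\ne v\in V}\|Ev\|/\|v\|$ over subspaces $V$ of dimension $n-j+1$.
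The second is Weyl's inequality $|\sigma_j(E+G)-\sigma_j(E)|\le\|G\|$.
The third is Rotfel'd's inequality
\begin{equation}\label{eq:rot}
  \sum_j\sigma_j(E+G)^\theta\le\sum_j\sigma_j(E)^\theta+\sum_j\sigma_j(G)^\theta\qquad(0<\theta\le1).
\end{equation}

A vector $s$ with $\|s\|\le\Delta$ solves the subproblem
\begin{equation}\label{eq:sub}
  \underset{\|s\|\le\Delta}{\text{minimize}}\ g^Ts+\tfrac12s^TBs
\end{equation}
if and only if there is $\lambda\ge0$ such that
\begin{equation}\label{eq:kkt}
  (B+\lambda I)s=-g,\qquad B+\lambda I\succeq0,\qquad\lambda(\Delta-\|s\|)=0 .
\end{equation}
The solution is unique if $B+\lambda I\succ0$~\cite{ms}.

\subsection{The trust-region algorithm}

\begin{algorithm}\label{alg}
Choose $x_0$, $B_0=B_0^T$, $\Delta_0>0$, $\eta\in(0,\frac1{10})$ and $\delta\in(0,1)$.
For $k=0,1,\dots$, and while $\|g_k\|>\epsilon$:
\begin{enumerate}
\item Compute an exact or approximate solution $s_k$ of~\eqref{eq:sub} with $(g,B,\Delta)=(g_k,B_k,\Delta_k)$, and set
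\[
  \pred_k:=-g_k^Ts_k-\tfrac12s_k^TB_ks_k,\qquad \rho_k:=\frac{f(x_k)-f(x_k+s_k)}{\pred_k}.
\]
\item If $\rho_k>\eta$, the iteration is \emph{successful} and $x_{k+1}=x_k+s_k$. Otherwise, $x_{k+1}=x_k$.
\item Set $\Delta_{k+1}=2\Delta_k$ if $\rho_k>\frac34$ and $\|s_k\|>0.8\Delta_k$.
Set $\Delta_{k+1}=\Delta_k/2$ if $\rho_k<\frac1{10}$.
Otherwise, set $\Delta_{k+1}=\Delta_k$.
\item Let $y_k:=\nabla f(x_k+s_k)-g_k$.
In \emph{variant A}, apply~\eqref{eq:sr1} whenever~\eqref{eq:test} holds.
In \emph{variant S}, apply it whenever~\eqref{eq:test} holds and the iteration is successful.
In all other cases, $B_{k+1}=B_k$.
\end{enumerate}
\end{algorithm}

Variant A is Algorithm~6.2 of~\cite{nw}.
We call iteration $k$ an \emph{update} if~\eqref{eq:sr1} is applied.
The set of updates before iteration $k$ is $\mathcal U_k$, and the number of successful iterations before iteration $k$ is $S_k$.
We set $\tau_k:=\|r_k\|/\|s_k\|$.

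\begin{assumption}\label{asm}
The gradient of $f$ is $L$-Lipschitz, $F:=f(x_0)-\inf f$ is finite, and $L$ is taken large enough that $\|B_0\|\le L$.
There is $\kappa\in(0,\frac12]$ such that every step satisfies $\|s_k\|\le\Delta_k$ and the Cauchy condition
\[
  \pred_k\ge\kappa\|g_k\|\min\{\Delta_k,\ \|g_k\|/\|B_k\|\}.
\]
\end{assumption}

We say that the steps are \emph{exact} if they solve~\eqref{eq:sub}.
Exact, dogleg and truncated conjugate gradient steps satisfy the Cauchy condition with $\kappa=\frac12$~\cite{cgt00}.
Assumption~\ref{asm} implies $\|y_k\|\le L\|s_k\|$, $\|g_k\|^2\le2LF$, and
\begin{equation}\label{eq:rho}
  \rho_k\ge\frac{-g_k^Ts_k-\frac12L\|s_k\|^2}{\pred_k}=1-\frac{L\|s_k\|^2-s_k^TB_ks_k}{2\pred_k}.
\end{equation}

\section{Convergence and complexity with SR1 approximations}\label{sec:conv}

Let $G$ be any symmetric matrix with $Gs_k=y_k$.
The update~\eqref{eq:sr1} acts on the error $E=B_k-G$ by Wedderburn's rank reduction~\cite{cfg},
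\begin{equation}\label{eq:wed}
  E^+:=E-\frac{Es\,s^TE}{s^TEs}.
\end{equation}
This operation can multiply the norm of $E$ by a large factor, but only at the price of annihilating a direction.
We therefore measure $E$ by functions that reward small rank:
\[
  \Psi(E):=\sum_{j=1}^n\Lambda^{j-1}\sigma_j(E),\quad\Lambda:=1+\frac4{\delta^2},
  \qquad\quad
  \Phi(E):=\sum_{j=1}^n\sigma_j(E)^\theta,\quad\theta:=\frac1{3+3\ln(1/\delta)} .
\]
Note that $\Psi$ gives the largest weights to the smallest singular values.
By Weyl's inequality,
\begin{equation}\label{eq:lip}
  |\Psi(E+G)-\Psi(E)|\le\Lambda^n\|G\|.
\end{equation}
In the next two lemmas, $E$ is symmetric, $\|s\|=1$, $\tau:=\|Es\|>0$, and $|s^TEs|\ge\delta\tau$.

\begin{lemma}\label{lem:psi}
We have $\Psi(E^+)\le\Psi(E)-\delta\tau/4$.
\end{lemma}

\begin{proof}
Write $\sigma_j=\sigma_j(E)$ and $\sigma_{n+1}=0$.
Let $m$ be the number of $\sigma_j$ that exceed $\delta\tau/2$.
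Then $m\ge1$ because $\sigma_1\ge\tau$.
Since $\|E^+-E\|\le\tau/\delta$,
\begin{equation}\label{eq:top}
  \sigma_j(E^+)\le\sigma_j+\tau/\delta\qquad(j<m).
\end{equation}

Now let $m\le j\le n$, and let $W$ be the span of orthonormal eigenvectors of $E$ associated with $\sigma_{j+1},\dots,\sigma_n$.
Split $s=s_W+s_\perp$ along $W$ and $W^\perp$.
Because $W$ is invariant and $\sigma_{j+1}\le\delta\tau/2$,
\[
  \delta\tau\le|s_W^TEs_W|+|s_\perp^TEs|\le\delta\tau/2+\tau\|s_\perp\| .
\]
Thus $\|s_\perp\|\ge\delta/2$, and $W+\R s$ has dimension $n-j+1$.
For $w\in W$ and $\alpha\in\R$,
\[
  \|w+\alpha s\|^2\ge\|w\|^2-(w^Ts)^2\ge\|w\|^2\|s_\perp\|^2\ge\tfrac14\delta^2\|w\|^2 .
\]
Moreover, $E^+s=0$ and $E^+w=Ew-Es\,(s^TEw)/(s^TEs)$, so that
\[
  \|E^+(w+\alpha s)\|\le(1+1/\delta)\,\sigma_{j+1}\|w\|\le4\delta^{-2}\sigma_{j+1}\|w+\alpha s\| .
\]
The min-max characterization gives $\sigma_j(E^+)\le\Lambda\sigma_{j+1}$ for $j\ge m$.
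Together with~\eqref{eq:top}, this yields
\[
  \Psi(E^+)\le\Psi(E)-\Lambda^{m-1}\sigma_m+\frac\tau\delta\,\frac{\Lambda^{m-1}}{\Lambda-1}
  \le\Psi(E)-\Lambda^{m-1}\Big(\frac{\delta\tau}2-\frac{\delta\tau}4\Big).\qedhere
\]
\end{proof}

The second lemma relies on a classical integral representation of $\Phi$ in terms of determinants, in the style of Coulson's formula.

\begin{lemma}\label{lem:phi}
We have $\Phi(E^+)\le\Phi(E)-\tau^\theta/4$.
\end{lemma}

\begin{proof}
For $\sigma\ge0$, an integration by parts gives
\[
  \int_0^\infty\tfrac12\ln(1+t^2\sigma^2)\,\frac{dt}{t^{1+\theta}}=c_\theta\,\sigma^\theta,
  \qquad c_\theta:=\frac{\pi}{2\theta\sin(\pi\theta/2)}\le\frac2{\theta^2}.
\]
Therefore $c_\theta(\Phi(E^+)-\Phi(E))=\int_0^\infty\ln\phi(t)\,t^{-1-\theta}dt$, where
\[
  \phi(t):=\left|\frac{\det(I+itE^+)}{\det(I+itE)}\right|
  =\left|1-it\,\frac{(Es)^T(I+itE)^{-1}Es}{s^TEs}\right|
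  =\left|\frac{s^TE(I+itE)^{-1}s}{s^TEs}\right| .
\]
Put $u=t\tau$.
The bounds $\|(I+itE)^{-1}\|\le1$ and $\|E(I+itE)^{-1}\|\le1/t$ imply
\[
  \phi(t)\le\min\{1+u/\delta,\ 1/\delta,\ 1/(\delta u)\}.
\]
We use these three estimates on $(0,\delta)$, $(\delta,1)$ and $(1,\infty)$, respectively.
With $a:=\ln(1/\delta)$,
\begin{align*}
  \frac{c_\theta}{\tau^\theta}\big(\Phi(E^+)-\Phi(E)\big)
  &\le\int_0^\delta\frac u\delta\,\frac{du}{u^{1+\theta}}+\int_\delta^\infty\frac{a\,du}{u^{1+\theta}}-\int_1^\infty\frac{\ln u\,du}{u^{1+\theta}}\\
  &=\frac1{\theta^2}\Big[e^{\theta a}\Big(\frac{\theta^2}{1-\theta}+\theta a\Big)-1\Big].
\end{align*}
Since $\theta(1+a)=\frac13$, the bracket is at most $\frac13e^{1/3}-1<-\frac12$.
The claim follows from $c_\theta\le2/\theta^2$.
\end{proof}

The following theorem is purely algebraic.
It holds for any sequence of pairs $(s_k,y_k)$ and any choice of updates among the iterations that satisfy~\eqref{eq:test}.

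\begin{theorem}[Growth of SR1 approximations]\label{thm:growth}
Assume that $\|B_0\|\le L$ and that $\|y_k\|\le L\|s_k\|$ for all $k$.
Let $C_n:=16\Lambda^n/\delta$, and let $(q,C_*)$ be either of the pairs
\begin{equation}\label{eq:pairs}
  (1,\ C_n)\qquad\text{or}\qquad\big(3+3\ln(1/\delta),\ 32\big).
\end{equation}
Then, for all $k$,
\begin{equation}\label{eq:growth}
  \Big(\frac{\|B_k-B_0\|}L\Big)^{1/q}+\sum_{j\in\mathcal U_k}\Big(\frac{\tau_j}L\Big)^{1/q}\le C_*\,|\mathcal U_k| .
\end{equation}
\end{theorem}

\begin{proof}
Let $D_j:=B_j-B_0$, let $j$ be an update, and put $z:=y_j-B_0s_j$.
There is a symmetric $G$ of rank at most two such that $Gs_j=z$ and $\|G\|\le2L$.
Indeed, if $z\ne0$, take $\|z\|/\|s_j\|$ times a symmetric isometry of $\operatorname{span}\{s_j,z\}$ that maps $s_j/\|s_j\|$ to $z/\|z\|$, and extend it by zero.

The matrix $E:=D_j-G$ satisfies $Es_j=-r_j$.
With $s=s_j/\|s_j\|$, we thus have $E^+=D_{j+1}-G$, and~\eqref{eq:test} shows that Lemmas~\ref{lem:psi} and~\ref{lem:phi} apply with $\tau=\tau_j$.
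Using~\eqref{eq:lip} twice and~\eqref{eq:rot} twice, we obtain
\[
  \Psi(D_{j+1})\le\Psi(D_j)+4\Lambda^nL-\tfrac14\delta\tau_j,\qquad
  \Phi(D_{j+1})\le\Phi(D_j)+4(2L)^\theta-\tfrac14\tau_j^\theta .
\]
Sum over $j\in\mathcal U_k$, and use $D_0=0$, $\|D_k\|\le\Psi(D_k)$ and $\|D_k\|^\theta\le\Phi(D_k)$.
\end{proof}

The counting argument in the next two results follows Powell~\cite{p84,p10} and Diouane et al.~\cite{dho}.
We give it for the radius rule of Algorithm~\ref{alg}.
Let $M_k:=L+\max_{j\le k}\|B_j\|$.

\begin{lemma}\label{lem:radius}
Let Assumption~\ref{asm} hold and $0<\epsilon\le L\Delta_0$.
For every finite $k\le k_\epsilon$,
\begin{equation}\label{eq:radius}
  \Delta_k\ge\frac{\kappa\epsilon}{4M_k}\qquad\text{and}\qquad k\le2S_k+\log_2\frac{4M_k\Delta_0}{\kappa\epsilon}.
\end{equation}
Every successful iteration $k<k_\epsilon$ decreases $f$ by at least $\eta\kappa^2\epsilon^2/(4M_k)$.
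\end{lemma}

\begin{proof}
If $k<k_\epsilon$ and $\Delta_k\le\kappa\epsilon/(2M_k)$, then $\pred_k\ge\kappa\epsilon\Delta_k$.
In that case,~\eqref{eq:rho} gives $\rho_k\ge1-M_k\Delta_k/(2\kappa\epsilon)\ge\frac34$, and the radius is not reduced.
The first inequality follows by induction, because $M_k$ is nondecreasing.
The second follows from the first and from $\Delta_k\le2^{S_k-(k-S_k)}\Delta_0$.
The last claim follows from the first inequality and the Cauchy condition.
\end{proof}

\begin{theorem}[Global convergence]\label{thm:conv}
Let Assumption~\ref{asm} hold and $0<\epsilon\le L\Delta_0$.
Both variants of Algorithm~\ref{alg} satisfy
\[
  k_\epsilon\le(\ell+4)\exp\Big(\frac{16\,C_nLF}{\eta\kappa^2\epsilon^2}\Big),
  \qquad\ell:=4+2\log_2\frac{4C_nL\Delta_0}{\kappa\epsilon}.
\]
In particular, when run with $\epsilon=0$, the algorithm either stops at a stationary point or satisfies $\liminf\|g_k\|=0$.
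\end{theorem}

\begin{proof}
Theorem~\ref{thm:growth} gives $M_k\le C_nL(k+1)$.
Insert this in~\eqref{eq:radius} and use $\log_2t\le1+t/2$ to obtain
\[
  k+1\le4S_k+\ell\qquad(k\le k_\epsilon).
\]
Thus the $j$-th successful iteration has $M_k\le C_nL(4j+\ell)$.
For any finite $N\le k_\epsilon$, Lemma~\ref{lem:radius} now yields
\[
  F\ge\frac{\eta\kappa^2\epsilon^2}{4C_nL}\sum_{j=1}^{S_N}\frac1{4j+\ell}
  \ge\frac{\eta\kappa^2\epsilon^2}{16C_nL}\ln\frac{4S_N+4+\ell}{4+\ell}
  \ge\frac{\eta\kappa^2\epsilon^2}{16C_nL}\ln\frac{N+1}{4+\ell}.\qedhere
\]
\end{proof}

For smoother functions, $\Psi$ provides a bounded deterioration property in the sense of Broyden, Dennis and Mor\'e~\cite{bdm}.
It follows that boundedness of $\{B_k\}$, which is a hypothesis of the local theory in~\cite{bks}, holds automatically at a nondegenerate minimizer.
The second part of the proof adapts an argument of Powell~\cite{p75}.

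\begin{corollary}\label{cor:bounded}
Let Assumption~\ref{asm} hold, and let $\nabla^2f$ be $L_H$-Lipschitz.
With $H_k:=\nabla^2f(x_k)$,
\begin{equation}\label{eq:bd}
  \|B_k-H_k\|\le\Lambda^n\Big(\|B_0-H_0\|+L_H\sum_{j<k}\|s_j\|\Big).
\end{equation}
If, in addition, the algorithm with $\epsilon=0$ generates an infinite sequence that converges to a stationary point $x_*$ with $\nabla^2f(x_*)\succ0$, then $\{B_k\}$ is bounded.
\end{corollary}

\begin{proof}
The matrix $G:=\int_0^1\nabla^2f(x_k+ts_k)\,dt$ satisfies $Gs_k=y_k$, and is within $\frac12L_H\|s_k\|$ of both $H_k$ and $H_{k+1}$.
By Lemma~\ref{lem:psi}, $\Psi(B_{k+1}-G)\le\Psi(B_k-G)$, whether or not $k$ is an update.
Hence $\Psi(B_{k+1}-H_{k+1})\le\Psi(B_k-H_k)+\Lambda^nL_H\|s_k\|$, which gives~\eqref{eq:bd}.

The numbers $\zeta_k:=(f(x_k)-f(x_*))^{1/2}$ are positive and nonincreasing.
By nondegeneracy, there are $c,C>0$ such that $c\zeta_0\le L\Delta_0$ and, for all $k$, $\|g_k\|>c\zeta_k$ and $\|x_k-x_*\|\le C\zeta_k$.
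At a successful iteration $k$, Lemma~\ref{lem:radius} with tolerance $c\zeta_k$ shows that $\zeta_k^2-\zeta_{k+1}^2$ is at least a constant times $\zeta_k^2/M_k$.
Therefore $\|s_k\|\le2C\zeta_k\le C'M_k(\zeta_k-\zeta_{k+1})$.

Let $a_k$ be the total length of the successful steps before iteration $k$.
An unsuccessful iteration lowers the radius by at least $\frac12\|s_k\|$, and a successful one raises it by at most $\frac54\|s_k\|$.
Hence $\sum_{j<k}\|s_j\|\le2\Delta_0+\frac72a_k$, and~\eqref{eq:bd} gives $M_k\le C''(1+a_k)$.
Consequently,
\[
  1+a_{k+1}\le(1+a_k)\big(1+C'C''(\zeta_k-\zeta_{k+1})\big),
\]
so that $\{a_k\}$ and $\{M_k\}$ are bounded.
\end{proof}

\section{Sharpness of the exponential bound}\label{sec:sharp}

As in~\cite{cgt22,lo,dho}, we first design the iterations and then interpolate.
Here, however, the matrices must come from~\eqref{eq:sr1} and the steps must solve~\eqref{eq:sub}.

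In our example, the gradient equals $e_1$ at every iterate, but the model sees a large curvature $a$ along $e_1$.
It therefore proposes long steps that are almost parallel to $e_2$, and these decrease $f$ by $O(1/a)$.
The test~\eqref{eq:test} discards them, so the spurious curvature is never corrected.
They also enlarge the radius, which pays for rejected steps that keep increasing $a$.

\begin{lemma}\label{lem:step}
Let $g=e_1\in\R^2$ and $B=\begin{bmatrix}a&b\\b&c\end{bmatrix}$ with $b>0\ge c$.
Then~\eqref{eq:sub} has a unique solution $s=(s^1,s^2)$.
It satisfies $\|s\|=\Delta$, $s^1<0<s^2$, and
\begin{equation}\label{eq:rows}
  (a+\lambda)|s^1|=1+bs^2,\qquad(c+\lambda)s^2=b|s^1| .
\end{equation}
Assume further that $a>0$, $b\in\{\frac12,\frac34\}$, $c\in\{0,-\frac14\}$ and $\Delta\in\{1,2,4\}$.
Then $|s^1|\le4/a$ and $0\le\Delta-s^2\le16/a^2$.
As $a\to\infty$, we have $\lambda\to-c$ and, if $c=0$,
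\[
  \frac{|s^1|}{\pred}\to\frac2{1+b\Delta}\qquad\text{and}\qquad\frac{s^TBs}{\|s\|\|Bs\|}\to0,
\]
where $\pred:=-g^Ts-\frac12s^TBs$.
\end{lemma}

\begin{proof}
The matrix $B$ is not positive semidefinite, so $\lambda>0$ and $\|s\|=\Delta$ in~\eqref{eq:kkt}.
Also, $(a+\lambda)(c+\lambda)\ge b^2$, and both factors are positive.
The second row of $(B+\lambda I)s=-e_1$ gives $s^2=-bs^1/(c+\lambda)$.
The first row then gives $s^1\det(B+\lambda I)=-(c+\lambda)$.
Thus $B+\lambda I\succ0$, the solution is unique, $s^1<0<s^2$, and~\eqref{eq:rows} holds.

Under the further assumptions,~\eqref{eq:rows} yields $|s^1|\le4/a$.
Then $\Delta-s^2=|s^1|^2/(\Delta+s^2)\le16/a^2$ and $c+\lambda\to0$.
If $c=0$, then
\[
  \pred=\tfrac12(|s^1|+\lambda\Delta^2)=\tfrac12|s^1|(1+b\Delta^2/s^2).
\]
Finally, $Bs=-e_1-\lambda s\to-e_1$, whereas $s\to\Delta e_2$.
\end{proof}

\begin{theorem}[Exponentially slow convergence]\label{thm:sharp}
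Let $n\ge2$ and $0<\delta\le\frac12$.
There is a constant $C$, depending only on $\delta$, with the following property.
Let $\beta,\Delta_0,F,\epsilon>0$ satisfy $\epsilon\le\beta\Delta_0$ and $C\epsilon^2\le\beta F$.
Then there is $f\in C^\infty(\R^n)$ with $\|\nabla^2f\|\le C\beta$ and $f(0)-\inf f\le F$ on which variant A of Algorithm~\ref{alg}, with exact steps, $x_0=0$ and $B_0=\beta I$, satisfies
\[
  k_\epsilon\ge\exp\Big(\frac{\beta F}{7\epsilon^2}\Big).
\]
\end{theorem}

\begin{proof}
It suffices to treat $n=2$.
Indeed, if $f$ does not depend on the other variables, the corresponding block of $B_k$ stays equal to $\beta I$, and the steps have no component there.
We first work in normalized units, with $B_0=I/32$ and $\Delta_0=2^J$ for an integer $J\ge4$.
Points are written $x=(u,v)$.

\emph{Constants.}
The limit $2/(1+b\Delta)$ is at least $\frac45$ for $\Delta\le2$, and lies in $[\frac12,\frac23]$ for $\Delta=4$.
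We may therefore fix $a_0\ge4000$, depending only on $\delta$, such that the following holds for $a\ge a_0$ in the second part of Lemma~\ref{lem:step}.
\begin{itemize}
\item[(i)] If $c=0$, then $|s^TBs|<\delta\|s\|\|Bs\|$.
Moreover, $|s^1|/\pred$ exceeds $\frac34$ for $\Delta\le2$, and lies in $(\frac1{10},\frac34)$ for $\Delta=4$.
\item[(ii)] $|w^Ts|\ge\frac12\|w\|\|s\|$ for $w=e_2$ and for $w=(\pm1,1)$.
\end{itemize}

\emph{Prescribed data.}
At every iterate, we prescribe the value $u$ and the gradient $e_1$.
At a trial point that is to be rejected, we prescribe the value $f(x_k)$, so that $\rho_k=0$ and the radius is halved.
At such a point we may also impose any correction $B_{k+1}-B_k=\mu ww^T$ with $\mu\neq0$ and $|w^Ts_k|\ge\frac12\|w\|\|s_k\|$, by prescribing $y_k:=B_{k+1}s_k$.
Indeed, $r_k=\mu(w^Ts_k)w$ then passes~\eqref{eq:test}, and~\eqref{eq:sr1} adds exactly $\mu ww^T$.

\emph{Start.}
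The first $J-2$ steps are rejected.
\begin{itemize}
\item While $\Delta_k\ge32$, the step is $-32e_1$.
We prescribe $y_k=B_0s_k+e_2$.
Then $r_k^Ts_k=0$, and the update is skipped.
\item When $\Delta_k=16$, the step is $-16e_1$.
We impose $\mu=-\frac1{32}$ and $w=(-16,1)$.
The new matrix has $(a,b,c)=(-\frac{255}{32},\frac12,0)$.
\item When $\Delta_k=8$, we have $\lambda\ge-a>7$.
By~\eqref{eq:rows}, $0<s^2<0.6$, and hence $|s^1|>7.9$.
We impose $\mu=a_0+\frac{255}{32}$ and $w=e_1$.
\end{itemize}
The iterate is still $0$, the radius is $4$, and $(a,b,c)=(a_0,\frac12,0)$.

\emph{Cycles.}
Let $a_j:=a_0+j/4$, and let $b_j:=\frac12$ for even $j$ and $b_j:=\frac34$ for odd $j$.
Given $T\ge1$, cycle $j\in\{0,\dots,T-1\}$ consists of the following five iterations.
\[
\begin{array}{c|c|l|c}
  \Delta_k&(a,b,c)&\text{outcome}&\text{nominal $v$ at }x_k+s_k\\\hline
  4&(a_j,\ b_j,\ 0)&\text{rejected},\ \mu=-\frac14,\ w=e_2&7j+4\\
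  2&(a_j,\ b_j,\ -\frac14)&\text{rejected},\ \mu=\frac14,\ w=((-1)^j,1)&7j+2\\
  1&(a_{j+1},\ b_{j+1},\ 0)&\text{accepted, radius doubled}&7j+1\\
  2&(a_{j+1},\ b_{j+1},\ 0)&\text{accepted, radius doubled}&7j+3\\
  4&(a_{j+1},\ b_{j+1},\ 0)&\text{accepted, radius kept}&7j+7
\end{array}
\]
The two corrections are admissible by (ii), and they produce the matrices shown.
In the last three iterations, the actual decrease is $|s^1|$, and $y_k=0$, so that $r_k=-B_ks_k$.
By (i), these steps are accepted, the radius behaves as stated, and the update is skipped.
Each cycle thus ends in the state from which the next one starts.

\emph{Location of the points.}
By Lemma~\ref{lem:step}, the coordinate $v$ of each trial point of a cycle differs from its nominal value by at most $\sum_{j\ge0}80/a_j^2\le400/a_0\le0.1$.
The nominal values are distinct positive integers.
The origin and the three trial points of the start have $0\le v<0.6$, and their norms are $0$, $8$, $16$ and $32$.
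Hence any two distinct points at which we have prescribed data are more than $0.3$ apart.

The accepted steps of cycle $j$ lower $u$ by at most $12/a_{j+1}\le48/(j+2)$.
Hence all those points satisfy
\[
  u\ge-D,\qquad D:=32+48\ln(1+T).
\]
At the rejected points of the cycles, $y_k=-e_1-\lambda_ks_k+\mu(w^Ts_k)w$ is bounded uniformly in $j$.
The three vectors $y_k$ of the start depend only on $a_0$.

\emph{Interpolation.}
Fix a smooth nondecreasing function $\varphi$ with $\varphi(t)=t$ for $t\ge0$ and $\varphi(t)=-1$ for $t\le-2$.
Fix a smooth $\chi:\R^2\to[0,1]$ that equals $1$ near $0$ and vanishes outside the ball of radius $0.1$.
For each rejected trial point $z=x_k+s_k$, let $\alpha_z:=-s_k^1\in(0,32]$ and $y_z:=y_k$.
Define
\[
  \hat f(x):=\varphi(u+D)-D+\sum_z\chi(x-z)\big(\alpha_z+y_z^T(x-z)\big).
\]
The terms of the sum have disjoint supports, and these supports contain no iterate.
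Thus $\hat f$ takes all the prescribed values and gradients.
By induction, the algorithm applied to $\hat f$ performs the iterations above, and its gradient is $e_1$ during at least $5T$ of them.
The second and third derivatives of $\hat f$ are bounded by a constant $C_1$, and $\hat f(0)-\inf\hat f\le48\ln(1+T)+C_1$, where $C_1$ depends only on $\delta$.

\emph{Scaling.}
Choose the integer $J$ such that $h:=2^{-J}\Delta_0$ satisfies $\epsilon<32\beta h\le2\epsilon$.
Then $J\ge4$, because $\epsilon\le\beta\Delta_0$.
Let $f(x):=32\beta h^2\hat f(x/h)$.
The run on $f$ from $B_0=\beta I$ and $\Delta_0$ is the normalized run, with steps and radii multiplied by $h$, and matrices multiplied by $32\beta$.
Its gradients have norm $32\beta h>\epsilon$, so that $k_\epsilon\ge5T$.
Moreover, $\|\nabla^2f\|\le32C_1\beta$ and
\[
  f(0)-\inf f\le\frac{\epsilon^2}{8\beta}\big(48\ln(1+T)+C_1\big).
\]
For $T:=\lceil\exp(\beta F/(7\epsilon^2))\rceil$, the right-hand side is at most $\frac67F+(48\ln3+C_1)\epsilon^2/(8\beta)$.
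That is at most $F$ when $C$ is large enough.
\end{proof}

Together, Theorems~\ref{thm:conv} and~\ref{thm:sharp} show that the worst-case complexity of the textbook method is $\exp(\Theta(\epsilon^{-2}))$ in every fixed dimension $n\ge2$.

In the example, $\|B_k\|\ge8\beta j$ after $3j$ successful iterations, for every $j\le T$.
The linear bound of Theorem~\ref{thm:growth} is therefore attained.
In particular, variant A satisfies the growth condition of~\cite{lo} for no $p<1$ with a constant that depends only on $L$, $n$ and $\delta$.

Additional smoothness does not restore polynomial complexity.
The Hessian of $f$ has Lipschitz constant $O(\beta^2/\epsilon)$.
The choice $\beta=\epsilon^{1/2}$ thus gives functions with uniformly Lipschitz Hessians for which $k_\epsilon\ge\exp(F\epsilon^{-3/2}/7)$.

\section{Polynomial complexity when rejected steps are ignored}\label{sec:poly}

In Section~\ref{sec:sharp}, $B_k$ grows at no cost in objective value because it grows on rejected steps.
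In variant S, we show that growth must be paid for.

\begin{theorem}\label{thm:poly}
Let Assumption~\ref{asm} hold, $\delta\le\frac1{100}$ and $0<\epsilon\le L\Delta_0$, and put $X:=LF/\epsilon^2$.
Variant S of Algorithm~\ref{alg} with exact steps satisfies
\[
  k_\epsilon\le C\,X^{q+1}\ln^{q(q+1)}(2+X)+\log_2(L\Delta_0/\epsilon)
\]
in both of the following cases:
\begin{enumerate}
\item $q=1$, with $C$ depending only on $\eta$, $\delta$ and $n$;
\item $q=3+3\ln(1/\delta)$, with $C$ depending only on $\eta$ and $\delta$.
\end{enumerate}
\end{theorem}

The hypotheses of the theorem are in force throughout this section.
Let $\lambda_k$ be the multiplier in~\eqref{eq:kkt}, and let $\nu_k:=\max\{0,-\lambda_{\min}(B_k)\}\le\lambda_k$.
We repeatedly use
\begin{equation}\label{eq:ids}
  \nabla f(x_k+s_k)=r_k-\lambda_ks_k,\qquad
  \pred_k=\tfrac12\big(-g_k^Ts_k+\lambda_k\|s_k\|^2\big),\qquad -g_k^Ts_k\ge0 .
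\end{equation}

Fix a finite $N$ with $1\le N\le k_\epsilon$ and a threshold $\Theta\ge L$, and let $\omega:=100/\delta\ge10^4$.
An update $k<N$ is \emph{large} if $\tau_k>\Theta$, and \emph{moderate} otherwise.
A moderate update is \emph{long} if $\|s_k\|>\|g_k\|/(\omega\Theta)$, and \emph{short} otherwise.
Every moderate update satisfies
\begin{equation}\label{eq:mod}
  \|B_ks_k\|\le2\Theta\|s_k\|,\qquad\nu_{k+1}\le\lambda_k+\Theta/\delta,\qquad\|B_{k+1}s_k\|\le L\|s_k\| .
\end{equation}
The last inequality is a consequence of the secant equation $B_{k+1}s_k=y_k$.

Theorem~\ref{thm:growth} will show that large updates are rare.
The next two lemmas account for the others.

\begin{lemma}\label{lem:long}
Let $k$ be a long update, and assume that the next successful iteration $k'$ satisfies $k'<N$.
Then iteration $k$ or iteration $k'$ decreases $f$ by at least $\eta\delta^2\epsilon^2/(256\,\omega\Theta)$.
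\end{lemma}

\begin{proof}
We have $\|s_k\|>\epsilon/(\omega\Theta)$ and $\epsilon<\|g_{k+1}\|\le\|r_k\|+\lambda_k\|s_k\|$.
If $\lambda_k\|s_k\|\ge\frac12\delta\|r_k\|$, then $\lambda_k\|s_k\|\ge\delta\epsilon/3$.
In that case,~\eqref{eq:ids} gives $\pred_k\ge\delta\epsilon^2/(6\omega\Theta)$, which suffices.

Otherwise, $\|r_k\|\ge\epsilon/2$.
By~\eqref{eq:test} and~\eqref{eq:ids}, the unit vector $d:=s_k/\|s_k\|$ then satisfies
\[
  |d^Tg_{k+1}|\ge\tfrac12\delta\|r_k\|\ge\alpha:=\delta\epsilon/4 .
\]
In variant S, neither the iterate nor the matrix changes between iterations $k+1$ and $k'$.
Since $\|B_{k+1}d\|\le L$, minimizing the model along $\pm d$ shows that
\[
  \pred_i\ge\tfrac12\alpha\min\{\Delta_i,\alpha/L\}\qquad(k<i\le k').
\]
Next, $\lambda_k\|s_k\|\le\|g_k\|+\|B_ks_k\|\le(\omega+2)\Theta\|s_k\|$.
Hence $\nu_{k+1}+L\le2\omega\Theta$ by~\eqref{eq:mod}.
By~\eqref{eq:rho}, $\rho_i\ge\frac12$ whenever $k<i\le k'$ and $\Delta_i\le\alpha/(4\omega\Theta)$.
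Because $\Delta_{k+1}\ge\frac12\|s_k\|\ge\alpha/(4\omega\Theta)$, it follows that $\Delta_{k'}\ge\alpha/(8\omega\Theta)$.
Thus $\pred_{k'}\ge\alpha^2/(16\omega\Theta)$.
\end{proof}

After a short update, the radius doubles at every iteration until it reaches its natural scale or a large update intervenes.

\begin{lemma}\label{lem:short}
Let $j$ be a short update, $\gamma:=\|g_j\|$ and $R:=\gamma/(\omega\Theta)$.
Then $\Delta_j\le R$.
Let $j\le k<N$ be such that $\Delta_i\le R$ for $j\le i\le k$, and such that none of the iterations $j,\dots,k$ is a large update.
Then
\[
  \Delta_{k+1}=2\Delta_k,\qquad f(x_k)-f(x_{k+1})\ge\tfrac12\gamma\Delta_k,\qquad\nu_{k+1}\Delta_{k+1}\le2.2\,\gamma .
\]
\end{lemma}

\begin{proof}
Let $i$ be a moderate update with $\|s_i\|\le R$.
Then $\|B_is_i\|\le2\gamma/\omega$, and $g_i=-\lambda_is_i-B_is_i$ gives
\begin{equation}\label{eq:align}
  \lambda_i\|s_i\|\ge\|g_i\|-2\gamma/\omega,\qquad-g_i^Ts_i/\|s_i\|\ge\|g_i\|-4\gamma/\omega .
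\end{equation}
For $i=j$, this shows that $\lambda_j>0$, so that $\Delta_j=\|s_j\|\le R$.

We proceed by induction on $k$.
The radii $\Delta_j,\dots,\Delta_k$ double, so $x_j,\dots,x_k$ lie within $R$ of $x_j$.
As $LR\le\gamma/\omega$, the gradients $g_j,\dots,g_k$ lie within $\gamma/\omega$ of $g_j$, and $\|\nabla f(x_k+s_k)\|\le1.01\gamma$.
We claim that
\begin{equation}\label{eq:claim}
  \|s_k\|=\Delta_k,\qquad\pred_k\ge0.98\,\gamma\Delta_k,\qquad|s_k^TB_ks_k|\le0.05\,\gamma\Delta_k .
\end{equation}
For $k=j$, this follows from~\eqref{eq:mod} and~\eqref{eq:align}.

For $k>j$, let $i\in[j,k-1]$ be the most recent update, and let $d:=s_i/\|s_i\|$.
Then $\|B_kd\|\le L$, and~\eqref{eq:align} gives $-g_k^Td\ge(1-7/\omega)\gamma\ge0.99\gamma$.
Comparison with the step $\Delta_kd$ yields the bound on $\pred_k$.
Also, $\lambda_kd^Ts_k=-g_k^Td-(B_kd)^Ts_k>0$, so that $\lambda_k>0$ and $\|s_k\|=\Delta_k$.
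Since $\|g_k\|\ge(\lambda_k-\nu_k)\Delta_k$, the induction hypothesis gives
\[
  \lambda_k\Delta_k\le\nu_k\Delta_k+\|g_k\|\le3.3\gamma .
\]
The Cauchy--Schwarz inequality for the semidefinite matrix $B_k+\lambda_kI$ now yields
\[
  t:=\frac{-g_k^Ts_k}{\gamma\Delta_k}=\frac{s_k^T(B_k+\lambda_kI)s_k}{\gamma\Delta_k}
  \ge\frac{(g_k^Td)^2}{\gamma\Delta_k(\lambda_k+L)}\ge0.29 .
\]
By~\eqref{eq:rho} and~\eqref{eq:ids}, $\rho_k\ge2(t-0.01)/(t+3.3)>0.15>\eta$.
Iteration $k$ is therefore successful, and so it is either a moderate update or it fails~\eqref{eq:test}.
In the first case, the last bound in~\eqref{eq:claim} follows from~\eqref{eq:mod}.
In the second case,~\eqref{eq:ids} gives $\|r_k\|\le4.31\gamma$, and
\[
  |s_k^TB_ks_k|\le|s_k^Ty_k|+\delta\Delta_k\|r_k\|\le(1/\omega+4.31\,\delta)\gamma\Delta_k\le0.05\,\gamma\Delta_k .
\]
This proves~\eqref{eq:claim}.

From~\eqref{eq:claim} and~\eqref{eq:rho}, we get $\rho_k>\frac34$.
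Thus the radius doubles, and $f$ decreases by at least $\frac12\gamma\Delta_k$.
Finally, $\lambda_k\Delta_k^2=-g_k^Ts_k-s_k^TB_ks_k\le1.06\gamma\Delta_k$.
Whether or not $k$ is an update, $\nu_{k+1}\le\lambda_k+\Theta/\delta$, and hence $\nu_{k+1}\Delta_{k+1}\le2.12\gamma+2\gamma/(\omega\delta)\le2.2\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
We may assume that $k_\epsilon\ge1$.
Then $\epsilon^2<\|g_0\|^2\le2LF$, so that $X>\frac12$.
Let $(q,C_*)$ be one of the pairs~\eqref{eq:pairs}.
Below, $C$ denotes constants that depend only on $\eta$, $\delta$, $q$ and $C_*$.
Put
\[
  U:=|\mathcal U_N|,\qquad M:=M_N,\qquad\ell:=\log_2(2+MX/L),\qquad\Theta:=L(4C_*\ell)^q .
\]

\emph{Large updates.}
By~\eqref{eq:growth}, there are at most $U/(4\ell)$ of them.

\emph{Long updates.}
Lemma~\ref{lem:long} applies to all of them except possibly the last, and each successful iteration is charged at most twice.
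Their number is therefore at most $1+C\Theta F/\epsilon^2$.

\emph{Short updates.}
Start a \emph{run} at the first short update $j$ that belongs to no earlier run.
Let it consist of all $k$ that satisfy the hypotheses of Lemma~\ref{lem:short}.
Runs are disjoint intervals, and they cover the short updates.
Within a run, the radius doubles at each iteration.
It starts above $\epsilon/(8M)$ by~\eqref{eq:radius}, and stays below $R\le\sqrt{2LF}/(\omega L)$.
A run thus has at most $\ell$ iterations.

If $k$ is the last iteration of a run, then $k+1=N$, or $k+1$ is a large update, or $\Delta_{k+1}>R$.
In the third case, iteration $k$ decreases $f$ by at least $\gamma R/4\ge\epsilon^2/(4\omega\Theta)$.
Hence there are at most $1+U/(4\ell)+4\omega\Theta F/\epsilon^2$ runs.

\emph{Conclusion.}
We add the three counts, and use $\ell\ge1$ and $\Theta F/\epsilon^2\ge X>\frac12$, to obtain
\[
  U\le\tfrac12U+C\ell\,\Theta F/\epsilon^2,\qquad\text{that is,}\qquad U\le C\ell^{q+1}X .
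\]
By~\eqref{eq:growth}, $M/L\le2+(C_*U)^q\le C\ell^{q(q+1)}X^q$.
The definition of $\ell$ then gives $2^\ell\le2+C\ell^{q(q+1)}X^{q+1}$, and so $\ell\le C\ln(2+X)$.
Therefore
\[
  M/L\le CX^q\ln^{q(q+1)}(2+X).
\]
Lemma~\ref{lem:radius} with $\kappa=\frac12$ yields $S_N\le16XM/(\eta L)$ and $N\le2S_N+\log_2(8M/L)+\log_2(L\Delta_0/\epsilon)$.
This is the announced bound for $N$, and $N\le k_\epsilon$ was arbitrary.
\end{proof}

\section{Discussion}\label{sec:disc}

The skipping test~\eqref{eq:test} is usually presented as a protection against small denominators.
It turns out to be enough for global convergence.
Whether convergence can be exponentially slow depends on one line of the algorithm.
Updating along rejected steps is recommended in~\cite{bks,nw} for the sake of fast local convergence, and it makes the worst case exponential.
Omitting those updates makes it polynomial.

Theorem~\ref{thm:growth} does not depend on how the steps are produced.
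In fixed dimension, it verifies the linear growth hypothesis of~\cite{p84,p10,dho} for SR1.
It also verifies the hypothesis of the analysis in~\cite{r2n} for problems with a nonsmooth regularizer, when the pairs $(s_k,y_k)$ come from the smooth term.

Several questions remain.
The constant $C_n$ in Theorem~\ref{thm:conv} is exponential in $n$, and we have not shown that exact steps can realize such a dependence.
We do not claim that the exponents in Theorem~\ref{thm:poly} are optimal, and its dimension-free exponent is large for the usual values of $\delta$.
Theorem~\ref{thm:conv} concerns the lower limit of $\|g_k\|$ only.
Finally, Theorems~\ref{thm:sharp} and~\ref{thm:poly} use exact steps and the radius rule of~\cite{nw}.
It would be useful to know whether the same dichotomy holds for truncated conjugate gradient steps, and whether BFGS exhibits a similar one.

\end{document}
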